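\documentclass[preprint,11pt]{elsarticle}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}{^{\mathrm{rev}}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\rank}{\mathrm{rank}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Listing the words with a given prefix normal form is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prefix normal form of a binary word records, for each $k$, the largest number of $1$s in a substring of length $k$. It has been an open problem whether the words with a given prefix normal form can be listed efficiently. We show that they cannot, unless $\mathrm P=\mathrm{NP}$. From a 3-CNF formula with $m$ clauses and $s$ satisfying assignments, we construct a prefix normal word of length $O(m\log^2 m)$ whose equivalence class has exactly $2s+2$ members. The construction also shows that it is NP-complete to decide whether a given table is the jumbled pattern matching index of some binary word. This stays NP-hard with additive error $n^{1-\epsilon}$, whereas error $n/\log n$ can be achieved in polynomial time. Finally, we prove that ranking prefix normal words in lexicographic order is \#P-complete.
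\end{abstract}

\begin{keyword}
prefix normal words, prefix normal forms, combinatorial generation, jumbled pattern matching, string reconstruction, NP-completeness
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

For a binary word $w$, let $F(w,k)$ be the largest number of $1$s in a substring of length $k$. The word is \emph{prefix normal} if, for each $k$, this maximum is attained by its prefix. Every binary word shares its function $F$ with exactly one prefix normal word, called its \emph{prefix normal form}. For example, the words with prefix normal form $110100$ are
\[
110100,\quad 101100,\quad 011010,\quad 010110,\quad 001101,\quad 001011 .
\]
They make up the \emph{equivalence class} of $110100$.

Fici and Lipt\'ak~\cite{FL11} introduced these notions for \emph{binary jumbled pattern matching}, where one asks whether a text has a substring with prescribed numbers of $0$s and $1$s. All such queries can be answered from two tables, which hold the largest and the smallest number of $1$s in a substring of each length~\cite{CFL09}. We call this pair the \emph{index} of the text. Its first table is the prefix normal form in another notation, and its second table is the prefix normal form with the roles of the letters exchanged.

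The way from a word to its index has been studied at length. Much less is known about the way back. Fici and Lipt\'ak asked for a characterization of the words in a class and for information on class sizes. Burcsi, Fici, Lipt\'ak, Raman and Sawada~\cite{BFLRS20} generated all prefix normal words of length $n$ in polylogarithmic amortized time per word. The first of their open problems asks for an efficient way to list the class of a given prefix normal word.

\subsection{Our contributions}

We answer this question in the negative, assuming $\mathrm P\ne\mathrm{NP}$. The class of a prefix normal word $w$ always contains $w$ and its reversal. We show that the remaining members can represent the solutions of an arbitrary Boolean formula. Given a 3-CNF formula $\varphi$ with $m$ clauses, we construct a prefix normal word of length $O(m\log^2m)$ whose class consists of these two words and of exactly two more words for each satisfying assignment (Theorem~\ref{thm:main}).

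It follows that deciding whether a class has a third member is NP-complete. Hence no listing algorithm has polynomial delay, polynomial amortized time, or a total time polynomial in the size of its input and output, unless $\mathrm P=\mathrm{NP}$. Computing the size of a class is \#P-complete, and it is NP-hard even to tell size $2$ from size $2^{\Omega(n/\log^2 n)}$.

\bigskip
Our second contribution concerns the whole index. The valid first tables correspond to the prefix normal words and can be recognized in polynomial time, and so can the valid second tables. We prove that it is NP-complete to decide whether two valid tables belong to the \emph{same} word (Theorem~\ref{thm:index} and Corollary~\ref{cor:index}). So binary jumbled indexes have no characterization that can be checked in polynomial time, unless $\mathrm P=\mathrm{NP}$. We also locate the threshold for approximate reconstruction: additive error $n/\log n$ is achievable in polynomial time, and error $n^{1-\epsilon}$ is NP-hard for every $\epsilon>0$ (Theorem~\ref{thm:approx}).

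\bigskip
The last result returns to the list of all prefix normal words. We show that finding the position of a word in the lexicographic list is \#P-complete (Theorem~\ref{thm:rank}). In contrast, the closely related necklaces and Lyndon words can be ranked in polynomial time~\cite{KKS16,KRR16}.

\bigskip
All the hardness results rest on one construction. If words are drawn as lattice paths, then every member of the class of $w$ lies between $w$ and its reversal. We make these two paths coincide except at isolated corners. A member of the class is then nothing more than a choice of one bit at each corner, and we can impose prescribed constraints on these bits.

\subsection{Related work}

Basic properties of the equivalence appear in~\cite{FL11,BFLRS17}. Balister and Gerke~\cite{BG19} proved that there are $2^{n-\Theta(\log^2n)}$ classes and that some class has $2^{n-O(\sqrt{n\log n})}$ members. A class is a singleton exactly when its prefix normal word is a palindrome~\cite{BFLRS17,FKNP20}. Fleischmann et al.~\cite{FKNP20} also observed that a prefix normal word and its reversal are the lexicographic extremes of their class. Lemma~\ref{lem:sandwich} below is the pointwise form of that observation. Generation algorithms for all prefix normal words are given in~\cite{CLR18,BFLRS20}. The index of a word can be computed in time $n^{1.5+o(1)}$~\cite{CL15,CDXZ22,JPSX26}. Acharya et al.~\cite{ADMOP15} studied reconstruction from the \emph{multiset} of substring compositions, which is governed by ordinary polynomial factorization. The index retains only the underlying set.

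The closest earlier hardness results are about factorization. Kim and Roush~\cite{KR05} proved that factoring tropical polynomials is NP-complete, even with Boolean coefficients. Abboud, Fischer, Safier and Wallheimer~\cite{AFSW25} proved that recognizing sumsets is NP-complete. Our problem is related to these because the long substrings of a word are described by a min-plus convolution; see~\eqref{eq:lohi}. As in~\cite{AFSW25}, we express a clause as a sum that must be representable, and we separate unrelated sums with a Sidon set. Routing networks are a standard device for obtaining reductions of nearly linear size; see, e.g.,~\cite{PS94}. To our knowledge, no hardness result was known for prefix normal classes, for inverting the binary index, or for ranking prefix normal words.

\subsection{Overview}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:layout} we introduce a family of prefix normal words and determine their classes. In Section~\ref{sec:sums} we translate formulas into conditions on sums of integers. Section~\ref{sec:class} combines the two and proves the main theorem. Section~\ref{sec:index} treats the index, and Section~\ref{sec:rank} treats ranking. Open problems are collected in Section~\ref{sec:conclusion}.

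\section{Preliminaries}\label{sec:prelim}

All words are over $\{0,1\}$. We write $|w|$ for the length of $w$, $|w|_1$ for its \emph{weight} (number of $1$s), and $w\rev$ for its reversal. Substrings are contiguous. For sets of integers we put $A\pm B=\{a\pm b: a\in A,\,b\in B\}$ and $2\cdot A=\{2a:a\in A\}$, and we identify a number with its singleton. Unless stated otherwise, $[a,b]$ is an interval of integers.

A 3-CNF formula has three literals in each clause, with repetitions allowed. We assume that it has $m\ge 2$ clauses and that each of its variables occurs. The number of satisfying assignments of $\varphi$ is denoted by $\#\varphi$. Deciding whether $\#\varphi>0$ is NP-complete, and computing $\#\varphi$ is \#P-complete~\cite{Val79}. Hardness for \#P is meant under polynomial-time Turing reductions.

\subsection{Prefix normal words}

Let $P(w,i)$ be the weight of the prefix of $w$ of length $i$. Let $F(w,k)$ and $f(w,k)$ be the largest and the smallest weight of a substring of length $k$. The \emph{index} of $w$ is the pair $(F(w,\cdot),f(w,\cdot))$. Two words have the same index if and only if they have the same \emph{Parikh set}, that is, the same set of pairs (length, weight) of substrings~\cite{CFL09,FL11}.

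\begin{definition}
A word $w$ is \emph{prefix normal} if $F(w,\cdot)=P(w,\cdot)$. Its \emph{class} $[w]$ is then the set of words $y$ of length $|w|$ with $F(y,\cdot)=P(w,\cdot)$. A word $y$ of length $|w|$ is \emph{dominated} by $w$ if $F(y,k)\le P(w,k)$ for all $k$. We write $\Dom(w)$ for the set of dominated words of weight $|w|_1$.
\end{definition}

Clearly $\{w,w\rev\}\subseteq[w]\subseteq\Dom(w)$ for every prefix normal word $w$.

\subsection{Heights}

The \emph{height function} of $w$ is $h_w(i)=2P(w,i)-i$. Thus a $1$ is a step up, a $0$ is a step down, and $h_w(i)$ has the parity of $i$. Conversely, a function that starts at $0$ and moves in steps of $\pm1$ determines a word.

A substring of length $n-j$ of a word $y$ of length $n$ arises by deleting a prefix of length $a$ and a suffix of length $c$, where $a+c=j$. Therefore
\begin{equation}\label{eq:lohi}
\begin{aligned}
\lo(y,j)&:=\min_{a+c=j}\bigl(h_y(a)+h_{y\rev}(c)\bigr)=2|y|_1-2F(y,n-j)-j,\\
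\hi(y,j)&:=\max_{a+c=j}\bigl(h_y(a)+h_{y\rev}(c)\bigr)=2|y|_1-2f(y,n-j)-j.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:sandwich}
Let $w$ be prefix normal and $y\in\Dom(w)$. Then $h_{w\rev}\le h_y\le h_w$ pointwise, and the same holds with $y\rev$ in place of $y$.
\end{lemma}

\begin{proof}
Let $n=|w|$. We have $P(y,i)\le F(y,i)\le P(w,i)$, and
\[
P(y,i)\ge |y|_1-F(y,n-i)\ge|w|_1-P(w,n-i)=P(w\rev,i).
\]
The set $\Dom(w)$ is closed under reversal.
\end{proof}

\section{Prefix Normal Words That Are Almost Palindromes}\label{sec:layout}

We start from the word $11(10)(10)\cdots(10)$, whose height alternates between $2$ and $3$ after the first step. We modify it at four sets of positions. The positions in $V$ and $K$ are switches, each with a low and a high setting. The positions in $G$ and $N$ are raised permanently, and they will forbid certain pairs of low settings.

\begin{definition}\label{def:layout}
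A \emph{layout} $(\ell,V,K,G,N)$ consists of an even number $\ell\ge 6$ and four pairwise disjoint subsets of $[3,\ell-3]$. The sets $V$ and $N$ consist of odd numbers, the sets $K$ and $G$ of even numbers, and the following conditions hold.
\begin{enumerate}
\item[(L1)] No element of $V$ differs by $1$ from an element of $K\cup G$.
\item[(L2)] If $t\in N$, then $t-1\in G$ and $t+1\in G$.
\item[(L3)] If $t\in N$, $a\in V$ and $a<t$, then $t-a\in K\cup G$.
\end{enumerate}
\end{definition}

Fix a layout. For a set $X\subseteq V\cup K$ of low switches, define $h_X$ on $[0,\ell]$ by $h_X(0)=0$, $h_X(1)=1$, and, for $i\ge2$,
\[
h_X(i)=\begin{cases}
1& i\in X\cap V,\\
5& i\in N,\\
3& \text{for all other odd }i,
\end{cases}
\qquad\quad
h_X(i)=\begin{cases}
4& i\in G\cup(K\setminus X),\\
2& \text{for all other even }i.
\end{cases}
\]
By (L1) and (L2), consecutive values differ by $1$. So $h_X$ is the height function of a word $u_X$ of length $\ell$. Since $h_X(\ell)=2$, this word has weight $d=\ell/2+1$. Put
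\[
h^+=h_\emptyset,\qquad h^-=h_{V\cup K},\qquad y_{X,Y}=u_X\,0^\ell\,(u_Y)\rev,\qquad w=y_{\emptyset,V\cup K}.
\]
We call $w$ the \emph{word of the layout}. It has length $n=3\ell$, and $w\rev=y_{V\cup K,\emptyset}$.

For a pair $X,Y\subseteq V\cup K$, we always write
\[
A=X\cap V,\qquad B=Y\cap V,\qquad A'=X\cap K,\qquad B'=Y\cap K .
\]
We consider three conditions on such a pair.
\begin{enumerate}
\item[(C1)] $A+B$ is disjoint from $G$, and both $A+B'$ and $A'+B$ are disjoint from $N$.
\item[(C2)] $V=A\cup B$ and $K\subseteq A'\cup B'\cup(A+B)$.
\item[(C3)] For each $k\in X\cap Y$ there are $Z\in\{X,Y\}$ and $i$ with $h_Z(i+k)-h_Z(i)=h^+(k)$.
\end{enumerate}

\begin{proposition}\label{prop:layout}
The word $w$ of a layout is prefix normal, and
\[
\Dom(w)=\{y_{X,Y}:\text{\rm (C1) holds}\},\qquad
[w]=\{y_{X,Y}:\text{\rm (C1), (C2) and (C3) hold}\}.
\]
\end{proposition}

\begin{proof}
Let $y=y_{X,Y}$. We compare $F(y,k)$ with $P(w,k)$ in three ranges of $k$.

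\medskip\noindent\emph{Lengths $k\le\ell$.}
A substring of this length cannot meet both outer thirds of $y$. Hence $F(y,k)=\max(F(u_X,k),F(u_Y,k))$. We claim that, for every $Z\subseteq V\cup K$ and all $i\in[0,\ell-k]$,
\begin{equation}\label{eq:short}
h_Z(i+k)-h_Z(i)\le h^+(k).
\end{equation}
This is clear if $i=0$ or $k\le1$. Otherwise the left side is at most $5-1=4$, the right side is at least $2$, and both have the parity of $k$. A violation thus requires $h_Z(i)=1$, $h_Z(i+k)=5$ and $h^+(k)=2$. But then $i\in V\cup\{1\}$ and $i+k\in N$. By (L2) and (L3) we get $k\in K\cup G$, so $h^+(k)=4$. This proves~\eqref{eq:short}.

If $k\notin Z$, then~\eqref{eq:short} is an equality for $i=0$. So $F(y,k)\le P(w,k)$ for all $k\le\ell$, and equality holds for all these $k$ exactly when (C3) holds.

\medskip\noindent\emph{Lengths $\ell\le k\le2\ell$.}
The prefix of length $k$ has weight $d$, both in $y$ and in $w$. A substring of $y$ that misses one of the outer thirds has weight at most $d$. A substring that meets both arises by deleting a prefix and a suffix of lengths $a,c<\ell$, where $a+c=3\ell-k\ge\ell$. Then $a,c\ge1$, and the deleted weight is
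\[
\tfrac12\bigl(a+c+h_X(a)+h_Y(c)\bigr)\ge\tfrac12(\ell+2)=d .
\]
As $|y|_1=2d$, we obtain $F(y,k)=d=P(w,k)$.

\medskip\noindent\emph{Lengths $k=n-j$ with $j\le\ell$.}
Here $P(w,k)=2d-\frac12(j+h^-(j))$. By~\eqref{eq:lohi}, the inequality $F(y,k)\le P(w,k)$ is equivalent to
\begin{equation}\label{eq:long}
h_X(a)+h_Y(c)\ge h^-(j)\qquad\text{whenever }a+c=j.
\end{equation}
It is an equality if and only if, in addition, some pair $(a,c)$ attains equality in~\eqref{eq:long}.

Inequality~\eqref{eq:long} holds if $\min(a,c)\le1$, because $h_X,h_Y\ge h^-$ and $h^-$ has unit steps. Let $a,c\ge2$. The left side is at least $2$ and has the parity of $j$. So~\eqref{eq:long} fails in exactly two situations. In the first, $j\in G$ and both heights are $1$, which means that $a\in A$ and $c\in B$. In the second, $j\in N$ and the heights are $1$ and $2$, say $h_X(a)=1$. Then $a\in A$, and $c\in K\cup G$ by (L3), so that $h_Y(c)=2$ means $c\in B'$. Hence~\eqref{eq:long} holds for all $j$ exactly when (C1) holds.

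It remains to see when equality is attained. If $j\notin V\cup K$ or $j\in X\cup Y$, it is attained with $a=0$ or $c=0$. For any other $j$, we need $a,c\ge1$. This is impossible for $j\in V$, where $h^-(j)=1$. For $j\in K$ it requires both heights to be $1$. Neither $a$ nor $c$ can then be $1$, by (L1) and since $j\ge4$, so the requirement is $j\in A+B$. Thus equality is attained for every $j$ exactly when (C2) holds.

\medskip
The pair $(\emptyset,V\cup K)$ satisfies all three conditions. Hence $F(w,\cdot)=P(w,\cdot)$, and $w$ is prefix normal.

Finally, let $y$ be any word in $\Dom(w)$. On $[0,2\ell]$, the functions $h_w$ and $h_{w\rev}$ differ by $2$ at the positions in $V\cup K$ and agree elsewhere. By Lemma~\ref{lem:sandwich} and parity, $y$ begins with $u_X0^\ell$ for some $X$, and $y\rev$ begins with $u_Y0^\ell$ for some $Y$. So $y=y_{X,Y}$, and the analysis above applies to it.
\end{proof}

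As an example, take $\ell=14$, $V=\{3\}$, $K=\{6\}$, $G=\{8,10\}$ and $N=\{9\}$. Then
\[
u_\emptyset=11101101100010,\qquad u_{\{3\}}=11011101100010,\qquad u_{\{3,6\}}=11011011100010 .
\]
The class of $w=u_\emptyset0^{14}(u_{\{3,6\}})\rev$ has three members, namely $w$, $w\rev$ and $y_{\{3\},\{3\}}$. In Section~\ref{sec:class}, a copy of this example will decide whether the constraints of a formula are in force.

\section{Sum Systems}\label{sec:sums}

Conditions (C1) and (C2) forbid some sums and demand others. In this section we express satisfiability in the same terms, using only small integers.

\begin{definition}
A \emph{sum system} of range $R\ge1$ is a triple $(D,S,T)$, where $D\subseteq[0,R]$ is a set of \emph{items} and $S,T\subseteq[0,2R]$ are disjoint. A \emph{solution} is an ordered pair $(A_0,B_0)$ with
\[
A_0\cup B_0=D,\qquad S\subseteq A_0+B_0,\qquad T\cap(A_0+B_0)=\emptyset .
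\]
The system is \emph{proper} if the least element of $S\cup T$ belongs to $S$, and for each $x\in D$ there is an $x'\in D$ with $x+x'\in T$.
\end{definition}

In a proper system, every solution has $A_0\cap B_0=\emptyset$. Indeed, if $x$ were in both sets, then $x+x'$ would be in $A_0+B_0$ whichever set contains $x'$. A solution is therefore a colouring of $D$ with two colours. Each element of $S$ must be a sum of two items of different colours, and no element of $T$ may be such a sum.

We first make the formula regular. Consider variables $x_0,\ldots,x_{M-1}$. A \emph{clause type} is a sequence $((s_1,b_1),\ldots,(s_p,b_p))$ with $0=s_1<\cdots<s_p<M$ and $b_i\in\{0,1\}$. The clause of this type \emph{at position $j$} is
\[
(x_{j+s_1}=b_1)\vee\cdots\vee(x_{j+s_p}=b_p).
\]

\begin{lemma}\label{lem:types}
From a 3-CNF formula $\varphi$ with $m$ clauses, one can compute in polynomial time a CNF formula $\psi$ with $\#\psi=\#\varphi$ that has $M=O(m\log m)$ variables and $\tau=O(\log m)$ clause types. Both values $0$ and $1$ occur among the $b_i$.
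\end{lemma}

\begin{proof}
Let $W=2^e$ be the least power of two with $W\ge3m$. Number the occurrences of literals in $\varphi$ by $0,\ldots,3m-1$, clause by clause. Choose a permutation $\pi$ of $[0,W-1]$ that sends the occurrences of each variable to consecutive numbers.

We use the Bene\v{s} network~\cite{Ben65,Wak68}. It expresses $\pi$, in polynomial time, as a composition $\pi_{2e-2}\circ\cdots\circ\pi_0$ in which each $\pi_t$ only exchanges pairs of numbers that differ in one bit. Let $M=2eW$, and arrange the variables in $2e$ rows of length $W$. The formula $\psi$ has the following constraints.
\begin{itemize}
\item For $0\le c<m$, it has clause number $c$ of $\varphi$, written on $x_{3c},x_{3c+1},x_{3c+2}$ with the original signs.
\item For $3m\le j<W$, it has the clause $x_j=0$.
\item For $0\le t\le2e-2$ and $0\le j<W$, it has the equality $x_{tW+j}=x_{(t+1)W+\pi_t(j)}$.
\item It has an equality between any two adjacent variables of the last row that correspond, under $\pi$, to occurrences of the same variable of $\varphi$.
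\end{itemize}
The first row determines all the others. The equalities say precisely that it gives the same value to all occurrences of each variable. Hence $\#\psi=\#\varphi$.

Each equality is a pair of clauses in which both values $b_i$ occur. The indices of its two variables differ by $1$, by $W$, or by $W\pm2^i$ for some $i<e$. So there are at most $2(2e+2)+8+1$ clause types.
\end{proof}

\begin{lemma}\label{lem:system}
From a 3-CNF formula $\varphi$ with $m$ clauses, one can compute in polynomial time a proper sum system of range $O(m\log^2m)$ with exactly $2\#\varphi$ solutions.
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:types}. Number its clause types by $\kappa\in[1,\tau]$, and let $(s_{\kappa,i},b_{\kappa,i})$ be the entries of type $\kappa$. Put $Q=3M(\tau+1)$ and $U=2Q$. There are five groups of items:
\begin{center}
\begin{tabular}{ll}
first reference & $z_0=0$,\\
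second reference & $z_1=U$,\\
variables & $v_j=3U+j$ \ for $0\le j<M$,\\
twins & $v'_j=7U+M-j$ \ for $0\le j<M$,\\
anchors & $r_{\kappa,i}=12U+3M\kappa-s_{\kappa,i}$ \ for each entry of each type.
\end{tabular}
\end{center}
These items are distinct. Each has the form $\sigma U+\rho$ with $0\le\rho<Q$ and $\sigma\in\{0,1,3,7,12\}$. The fifteen sums of two such values $\sigma$ are distinct. Hence the sum of two items determines the groups from which they come. Let
\begin{align*}
S&=\{U\}\cup\{15U+3M\kappa+j:\ \psi\text{ has the clause of type $\kappa$ at position }j\},\\
T&=\{10U+M\}\cup\{r_{\kappa,i}+z_{1-b_{\kappa,i}}:\ \text{all }\kappa,i\}.
\end{align*}
The sets $S$ and $T$ are disjoint, and their least element is $U\in S$. Every item takes part in a sum that lies in $T$. For $z_0$ and $z_1$, this is because both values occur among the $b_{\kappa,i}$. So the system is proper, and its range can be taken to be $R=13U=O(M\tau)$.

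Consider a two-colouring of the items. The condition for $U\in S$ says that $z_0$ and $z_1$ have different colours. The conditions for $T$ say that $v'_j$ has the colour of $v_j$, and that $r_{\kappa,i}$ has the colour of $z_{1-b_{\kappa,i}}$. The colourings with these properties are determined by a choice of colour for $z_0$ and by an assignment of the variables, where $x_j=b$ means that $v_j$ has the colour of $z_b$.

A representation of $15U+3M\kappa+j$ must have the form $v_{j'}+r_{\kappa',i}$. This gives
\[
3M(\kappa'-\kappa)=j+s_{\kappa',i}-j' ,
\]
and the right side lies strictly between $-M$ and $2M$. Thus $\kappa'=\kappa$ and $j'=j+s_{\kappa,i}$. The two items have different colours exactly when $x_{j+s_{\kappa,i}}=b_{\kappa,i}$. So the remaining conditions for $S$ are the clauses of $\psi$, and there are $2\#\psi=2\#\varphi$ solutions.
\end{proof}

\section{Listing and Counting an Equivalence Class}\label{sec:class}

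We now turn a sum system into a layout. The words $w$ and $w\rev$ belong to the class whether or not the system has a solution. We must therefore prevent any word from obeying only some of the constraints and imitating $w$ on the others. A single additional switch $\mu$ takes care of this.

\subsection{The construction}\label{sec:construction}

Let $(D,S,T)$ be a proper sum system of range $R$. Put
\[
\alpha=8R+5,\qquad \mu=5\alpha,\qquad \ell=16\alpha,
\]
\[
V_0=\alpha+2\cdot D,\qquad K_0=2\alpha+2\cdot S,\qquad G_0=2\alpha+2\cdot T,
\]
and define
\begin{equation}\label{eq:layout}
\begin{aligned}
V&=V_0\cup\{\mu\}, & K&=K_0\cup(\mu+V),\\
N&=\mu+K, & G&=G_0\cup(N-1)\cup(N+1)\cup\bigl((N-V)\setminus K\bigr).
\end{aligned}
\end{equation}

Let \emph{zone $i$} be the set of integers within distance $4R+1$ of $i\alpha$. Integers in different zones differ by at least $3$. Table~\ref{tab:zones} shows where the sets lie; note that $N-\mu=K$. The elements of $V$ and $N$ are odd, and those of $K$ and $G$ are even. The four sets are disjoint by the table and because $S\cap T=\emptyset$. Condition (L1) can be read from the table, and (L2) and (L3) hold by the definition of $G$. So~\eqref{eq:layout} is a layout.

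\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
set & $V_0$ & $\{\mu\}$ & $K_0,\ G_0,\ V_0+V_0$ & $\mu+V$ & $N,\ N\pm1$ & $(N-V)\setminus K$\\ \hline
zones & $1$ & $5$ & $2$ & $6,\,10$ & $7,\,11,\,15$ & $6,\,10,\,14$
\end{tabular}
\caption{The zones containing the sets of the construction.}\label{tab:zones}
\end{table}

\begin{lemma}\label{lem:switch}
For the layout~\eqref{eq:layout}, the pairs $(X,Y)$ that satisfy {\rm(C1)} and {\rm(C2)} are $(\emptyset,V\cup K)$, $(V\cup K,\emptyset)$, and the pairs
\begin{equation}\label{eq:solution}
X=\{\mu\}\cup(\alpha+2\cdot A_0),\qquad Y=\{\mu\}\cup(\alpha+2\cdot B_0),
\end{equation}
where $(A_0,B_0)$ is a solution of the sum system. All of them satisfy {\rm(C3)}.
\end{lemma}

\begin{proof}
The first two pairs satisfy all three conditions. Now let $(X,Y)$ satisfy (C1) and (C2). Then $\mu\in A\cup B$.

Suppose that $\mu\in A\setminus B$. Since $\mu+K=N$, condition (C1) gives $B'=\emptyset$. The only representation of $2\mu\in K$ in $V+V$ is $\mu+\mu$, so $2\mu\notin A+B$. By (C2), we have $2\mu\in A'$. Since $2\mu+V\subseteq N$, condition (C1) now gives $B=\emptyset$. Finally, (C2) gives $A=V$ and $A'=K$. Thus $(X,Y)=(V\cup K,\emptyset)$. The case $\mu\in B\setminus A$ is symmetric.

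Suppose that $\mu\in A\cap B$. Then (C1) gives $A'=B'=\emptyset$, and (C2) gives $A\cup B=V$. So the pair has the form~\eqref{eq:solution} for some sets with $A_0\cup B_0=D$. For every pair of this form,
\[
A+B=\bigl(2\alpha+2\cdot(A_0+B_0)\bigr)\cup(\mu+V).
\]
The second part is contained in $K$ and hence avoids $G$. The first part lies in zone $2$, where $K$ coincides with $K_0$ and $G$ with $G_0$. Therefore (C1) and (C2) hold if and only if $(A_0,B_0)$ is a solution.

For a solution we have $A_0\cap B_0=\emptyset$, so $X\cap Y=\{\mu\}$. As $2\mu\in K\setminus X$, we get $h_X(2\mu)-h_X(\mu)=4-1=h^+(\mu)$. This is (C3).
\end{proof}

\begin{theorem}\label{thm:main}
From a 3-CNF formula $\varphi$ with $m$ clauses, one can compute in polynomial time a prefix normal word $w$ of length $O(m\log^2m)$ such that
\[
|[w]|=2+2\#\varphi .
\]
Apart from $w$ and $w\rev$, the class consists of one word and its reversal for each satisfying assignment. The word and the assignment can be computed from one another in polynomial time.
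\end{theorem}

\begin{proof}
Apply the construction to the system of Lemma~\ref{lem:system}, and let $w$ be the word of the layout. Its length is $48\alpha=O(m\log^2m)$. Distinct pairs $(X,Y)$ give distinct words, so Proposition~\ref{prop:layout} and Lemma~\ref{lem:switch} give the size of the class. The two solutions that belong to an assignment differ by an exchange of the colours, which reverses $y_{X,Y}$. All the correspondences used are explicit.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:class}
Let the input be a prefix normal word $w$ of length $n$.
\begin{enumerate}
\item It is NP-complete to decide whether $[w]$ contains a word other than $w$ and $w\rev$.
\item Unless $\mathrm P=\mathrm{NP}$, no algorithm lists $[w]$ in time $n^{O(1)}g(|[w]|)$, for any function $g$.
\item Computing $|[w]|$ is \#P-complete.
\item For some constant $c>0$, it is NP-hard to distinguish $|[w]|=2$ from $|[w]|\ge2^{cn/\log^2n}$.
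\end{enumerate}
\end{corollary}

\begin{proof}
Membership in $[w]$ can be tested in polynomial time, so (1) and (3) follow from Theorem~\ref{thm:main}.

For (2), suppose that an algorithm takes at most $n^{a}g(|[w]|)$ steps. Run it for $n^ag(2)$ steps on the word constructed from $\varphi$. The formula is unsatisfiable if and only if the algorithm has stopped after listing exactly two words.

For (4), add to $\varphi$ the clause $z\vee z\vee\neg z$ for each of $m$ new variables $z$. This multiplies $\#\varphi$ by $2^m$. The resulting word has length $n=O(m\log^2m)$, and $n\ge m$, so $m=\Omega(n/\log^2n)$.
\end{proof}

\section{Inverting the Jumbled Index}\label{sec:index}

We keep the notation of Section~\ref{sec:construction}, applied to the sum system of a formula $\varphi$. We show that the second table of the index can exclude $w$ and $w\rev$ while retaining all the other members of the class.

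\subsection{Exact reconstruction}

Call a pair $(X,Y)$ \emph{active} if $X\cup Y=V$ and $X\cap Y=\{\mu\}$. The pairs that come from solutions are active. So is the pair $(V,\{\mu\})$, which we can write down without solving anything. Put $y^*=y_{V,\{\mu\}}$.

\begin{lemma}\label{lem:active}
If $(X,Y)$ is active, then $f(y_{X,Y},\cdot)=f(y^*,\cdot)$.
\end{lemma}

\begin{proof}
Let $y=y_{X,Y}$. For $k\le\ell$ we have $f(y,k)=0$. By~\eqref{eq:lohi}, it remains to show that $\hi(y,j)$ does not depend on the active pair when $j\le2\ell$.

For $a\in[0,2\ell]\setminus V_0$, the heights $h_y(a)$ and $h_{y\rev}(a)$ are equal and do not depend on the pair. For $a\in V_0$, one of them is $1$ and the other is $3$. In the maximum that defines $\hi(y,j)$, consider the terms for $(a,c)$ and $(c,a)$ together. If at most one of $a,c$ lies in $V_0$, then the larger of these two terms does not depend on the pair. If both lie in $V_0$, then both terms are at most $6$. In that case $j\in[2\alpha,2\alpha+4R]$, so $3$ and $j-3$ are odd numbers outside $V\cup N\cup\{1\}$. The term for $(3,j-3)$ is then $6$ for every pair, and the terms with $a,c\in V_0$ can be ignored.
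\end{proof}

Let $k_0=\min(K\cup G)$. Since the system is proper, $k_0\in K_0$. Also $2k_0<5\alpha<\min N$. Hence
\begin{equation}\label{eq:k0}
h^+\le3\ \text{ on }[0,k_0-1],\qquad h^+\le4\ \text{ on }[0,2k_0],\qquad \hi(y^*,2k_0)\ge8,
\end{equation}
where the last inequality comes from the term $a=c=k_0$.

\begin{theorem}\label{thm:index}
From a 3-CNF formula $\varphi$ with $m$ clauses, one can compute in polynomial time two words $w$ and $y^*$ of the same length $O(m\log^2m)$ such that exactly $2\#\varphi$ words have the index $(F(w,\cdot),f(y^*,\cdot))$.
\end{theorem}

\begin{proof}
Every word with this index lies in $[w]$. By Lemma~\ref{lem:active}, the $2\#\varphi$ members other than $w$ and $w\rev$ have the required second table. In $\hi(w,2k_0)$, the term $a=c=k_0$ is $4+2$, and every other term is at most $7$ by~\eqref{eq:k0}. So $\hi(w,2k_0)<\hi(y^*,2k_0)$. The words $w$ and $y^*$ have the same weight, so~\eqref{eq:lohi} shows that $f(w,\cdot)=f(w\rev,\cdot)$ differs from $f(y^*,\cdot)$.
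\end{proof}

\begin{corollary}\label{cor:index}
\leavevmode
\begin{enumerate}
\item It is NP-complete to decide whether two given tables form the index of a binary word, even if each table separately comes from some word. Equivalently, it is NP-complete to decide whether two given words are the two prefix normal forms of a common word.
\item Counting the words with a given index is \#P-complete.
\item It is NP-complete to decide whether a given word shares its Parikh set with a word other than itself and its reversal.
\end{enumerate}
\end{corollary}

\begin{proof}
A proposed word can be checked in polynomial time, so (1) and (2) follow from Theorem~\ref{thm:index}. For (3), take a circuit that accepts $0x$ for each satisfying assignment $x$ of $\varphi$, accepts $10\cdots0$, and accepts nothing else. The usual encoding with one variable per gate gives a 3-CNF formula with $\#\varphi+1$ satisfying assignments, one of which is known. Apply Theorem~\ref{thm:index} to this formula, and let $y$ be a word that represents the known assignment. Then $y\ne y\rev$, and exactly $2\#\varphi+2$ words have the index of $y$.
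\end{proof}

\subsection{Approximate reconstruction}

Given tables $(F^*,f^*)$ on $[0,n]$, we say that a word $z$ of length $n$ has \emph{error at most $\Delta$} if $|F(z,k)-F^*(k)|\le\Delta$ and $|f(z,k)-f^*(k)|\le\Delta$ for all $k$.

Let $y^{(L)}$ be the word obtained from $y$ by repeating each letter $L$ times. For a table $t$ on $[0,n]$, define $t^{(L)}$ on $[0,Ln]$ by $t^{(L)}(Lk+r)=(L-r)\,t(k)+r\,t(k+1)$ for $0\le r<L$, with the second term omitted when $r=0$.

\begin{lemma}\label{lem:stretch}
We have $F(y^{(L)},\cdot)=F(y,\cdot)^{(L)}$ and $f(y^{(L)},\cdot)=f(y,\cdot)^{(L)}$.
\end{lemma}

\begin{proof}
Note that $P(y^{(L)},s)=\sum_{q=0}^{L-1}P(y,\lfloor(s+q)/L\rfloor)$. So the weight of a substring of $y^{(L)}$ of length $Lk+r$ is a sum of the weights of $L$ substrings of $y$. Of these, $r$ have length $k+1$ and the others have length $k$. This gives the upper bound on $F$.

If $r=0$ or $F(y,k+1)=F(y,k)$, the bound is attained by stretching a heaviest substring of length $k$ and extending it by $r$ letters. Otherwise it is attained by stretching a heaviest substring of length $k+1$ and removing $L-r$ letters from its end. The claim for $f$ follows by exchanging $0$ and $1$.
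\end{proof}

\begin{theorem}\label{thm:approx}
\leavevmode
\begin{enumerate}
\item Given $\Delta\ge1$ and the index of a word of length $n$, one can find a word with error at most $\Delta$ in time $2^{O(n/\Delta)}n^{O(1)}$. This is polynomial for $\Delta\ge n/\log n$.
\item For every $\epsilon\in(0,1)$, it is NP-hard to distinguish tables on $[0,n]$ that are the index of a word from tables for which no word has error at most $n^{1-\epsilon}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\Delta<4$, try all words. Otherwise let $L=\lfloor\Delta/4\rfloor$, and try the prefix $z$ of length $n$ of $x^{(L)}$ for every word $x$ of length $\lceil n/L\rceil$. To see that one of these works, take a word $y$ with the given index and pad it with $0$s to a length divisible by $L$. Define $x$ by $P(x,i)=\lfloor P(y,Li)/L\rfloor$. Then $|P(z,s)-P(y,s)|\le2L$ for all $s\le n$. So the weights of corresponding substrings of $z$ and $y$ differ by at most $4L\le\Delta$.

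\medskip
(2) Take $w$ and $y^*$ from Theorem~\ref{thm:index}, and let $n_0$ be their length. Put $L=\lceil(32n_0)^{1/\epsilon}\rceil$ and $n=Ln_0$, so that $n^{1-\epsilon}\le L/32$. The instance consists of the tables $F(w,\cdot)^{(L)}$ and $f(y^*,\cdot)^{(L)}$. If $\varphi$ is satisfiable, they form an index, by Lemma~\ref{lem:stretch}. We show that $\varphi$ is satisfiable whenever some word $z$ has error at most $L/32$.

Put $\delta=1/8$. In the rest of the proof, arguments range over the multiples of $1/L$ between $0$ and $\ell$, and $h^+$ and $h^-$ are interpolated linearly between integers. Let
\[
p(x)=h_z(Lx)/L,\qquad q(x)=h_{z\rev}(Lx)/L .
\]
Both functions are $1$-Lipschitz. The weight of $z$ differs from $L|w|_1$ by at most $L/32$. The two inequalities in the proof of Lemma~\ref{lem:sandwich} therefore give
\begin{equation}\label{eq:a1}
h^--\delta\le p\le h^++\delta,\qquad h^--\delta\le q\le h^++\delta .
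\end{equation}
Since $\lo(w,j)=h^-(j)$ for $j\le\ell$, identity~\eqref{eq:lohi} and~\eqref{eq:k0} give, for every integer $j\le\ell$,
\begin{equation}\label{eq:a2}
\Bigl|\min_{a+c=j}\bigl(p(a)+q(c)\bigr)-h^-(j)\Bigr|\le\delta,
\qquad
\max_{a+c=2k_0}\bigl(p(a)+q(c)\bigr)\ge8-\delta .
\end{equation}
We round $z$ to the pair
\[
X=\{s\in V\cup K:p(s)\le h^-(s)+5\delta\},\qquad Y=\{s\in V\cup K:q(s)\le h^-(s)+5\delta\}.
\]

This pair satisfies (C1). A violation would give $a\in X$ and $c\in Y$ with $h^-(a)+h^-(c)=h^-(a+c)-2$. Then $p(a)+q(c)\le h^-(a+c)-2+10\delta$, which contradicts~\eqref{eq:a2} because $11\delta<2$.

To prove (C2), let $j\in V\cup K$, and choose $a$ with $p(a)+q(j-a)\le h^-(j)+\delta$. By~\eqref{eq:a1}, the function
\[
\gamma(x)=h^-(x)+h^-(j-x)-h^-(j)
\]
satisfies $\gamma(a)\le3\delta$. It is linear between consecutive integers, and its values at integers are even and nonnegative. By (L1), its integer zeros are $0$, $j$, and the numbers $x$ with $x,j-x\in V$. No two of these are consecutive. Hence some integer zero $a_0$ has $|a-a_0|\le3\delta/2$. The Lipschitz property gives
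\[
p(a_0)+q(j-a_0)\le h^-(j)+4\delta=h^-(a_0)+h^-(j-a_0)+4\delta .
\]
With~\eqref{eq:a1}, we get $p(a_0)\le h^-(a_0)+5\delta$ and $q(j-a_0)\le h^-(j-a_0)+5\delta$. Thus $j\in X$ if $a_0=j$, and $j\in Y$ if $a_0=0$. In the remaining case $j$ is even and $j\in A+B$. This proves (C2).

By Lemma~\ref{lem:switch}, either $\varphi$ is satisfiable, or one of $X,Y$ equals $V\cup K$. Suppose the latter holds, say for $X$. Then $p(k_0)\le2+5\delta$. For $|t|\le1$ we have $h^+(k_0-t)=4-|t|$, so
\[
p(k_0+t)+q(k_0-t)\le(2+5\delta+|t|)+(4-|t|+\delta)<7 .
\]
For $|t|\ge1$, the same sum is at most $7+2\delta$, by~\eqref{eq:k0} and~\eqref{eq:a1}. Both bounds are smaller than $8-\delta$, which contradicts~\eqref{eq:a2}.
\end{proof}

\section{Ranking}\label{sec:rank}

For a prefix normal word $y$, let $\rank(y)$ be the number of prefix normal words of length $|y|$ that are lexicographically at most $y$, where $0<1$. \emph{Unranking} is the inverse task. Given a length in unary and a number $r$, it returns the word of rank $r$ or reports that there is none. We reduce a counting problem to these tasks by means of the sets $\Dom(w)$.

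\begin{lemma}\label{lem:complete}
Let $w$ be prefix normal, and let $|v|=|w|=n$. Then $w0^nv$ is prefix normal if and only if $v$ is dominated by $w$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose that it holds. A substring of length $k$ that does not meet both $w$ and $v$ has weight at most $P(w,\min(k,n))$, as required. A substring that meets both arises by deleting a prefix of length $a<n$ and a suffix of length $c<n$. The prefix of the same length arises by deleting that suffix and the $a$ letters before it. These letters form a substring of $0^nv$, so their weight is at most $F(v,a)\le P(w,a)$. Hence the prefix is at least as heavy as the substring.
\end{proof}

\begin{theorem}\label{thm:rank}
Ranking prefix normal words in lexicographic order is \#P-complete, and unranking them is \#P-hard.
\end{theorem}

\begin{proof}
Ranking is in \#P because prefix normality can be tested in polynomial time. It reduces to unranking by binary search. It remains to show that ranking is \#P-hard.

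Let $w$ be a prefix normal word of length $n$ and positive weight. Every word dominated by $w$ lies lexicographically between $0^n$ and $w$, and both of these words are dominated. By Lemma~\ref{lem:complete}, the number of dominated words is
\[
c(w)=\rank(w0^nw)-\rank(w0^{2n})+1 .
\]
Let $w'$ be obtained from $w$ by changing its last $1$ to $0$. This word is prefix normal, and $P(w',k)=\min(P(w,k),|w|_1-1)$. So a word is dominated by $w'$ exactly when it is dominated by $w$ and has weight less than $|w|_1$. Therefore $|\Dom(w)|=c(w)-c(w')$ can be computed from four ranks.

Counting the independent sets of a bipartite graph is \#P-complete~\cite{PB83}. Let $\Gamma$ be such a graph, with vertices $1,\ldots,r$ and parts $\Gamma_1,\Gamma_2$. Put $\sigma_i=2ri^2+i$. The sum $\sigma_i+\sigma_j$ determines $i+j$ and $i^2+j^2$, and hence $\{i,j\}$. With $\alpha=8\sigma_r+5$, the sets
\[
V=\{\alpha+2\sigma_i:1\le i\le r\},\qquad G=\{2\alpha+2\sigma_i+2\sigma_j: ij\text{ is an edge}\},\qquad K=N=\emptyset
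\]
form a layout with $\ell=4\alpha$. Let $w$ be its word.

By Proposition~\ref{prop:layout}, $|\Dom(w)|$ is the number of pairs $(A,B)$ of vertex sets such that no edge joins a vertex of $A$ to a vertex of $B$. This condition says that both
\[
(A\cap\Gamma_1)\cup(B\cap\Gamma_2)\qquad\text{and}\qquad(A\cap\Gamma_2)\cup(B\cap\Gamma_1)
\]
are independent. These two sets determine $(A,B)$ and can be chosen freely. So $|\Dom(w)|$ is the square of the number of independent sets of $\Gamma$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have shown that prefix normal classes can represent the solution sets of arbitrary formulas, with only a polylogarithmic increase in size. Unless $\mathrm P=\mathrm{NP}$, this rules out the efficient listing algorithm asked for in~\cite{BFLRS20}. The same family of words shows that a binary jumbled index is hard to validate and to invert, even approximately, and that prefix normal words are hard to rank in lexicographic order.

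These results concern the worst case, and they do not bear on the exponent of testing prefix normality. We leave the following questions open.
\begin{enumerate}
\item Can the class of a uniformly random prefix normal word be listed in polynomial time with high probability?
\item Is ranking also \#P-hard for the cool-lex Gray code of~\cite{BFLRS20}? That order groups words by their suffixes, whereas our proof fixes a prefix.
\item The words of Theorem~\ref{thm:main} contain one long run of $0$s. Does the theorem hold for words in which all runs have bounded length?
\item Can prefix normality be tested in time $O(n^{3/2-\epsilon})$ for some $\epsilon>0$?
\end{enumerate}

\end{document}
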